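\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\L}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\mathrm{Var}}

\title{Nonparametric Bayesian estimation of multivariate Hawkes processes\\ with infinite memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain posterior concentration rates for stationary linear multivariate Hawkes processes whose
interaction functions are only assumed to be integrable and subcritical. Under the usual prior mass,
sieve and entropy conditions, the posterior concentrates with no loss in the rate for a distance of
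type $\L_1+\L_2$. Rates in $\L_1$ follow. For $\beta$-H\"older interaction functions lying below any
non-increasing integrable function $w$, we show that the minimax $\L_1$-rate is
$\int_0^\infty\min\{T^{-\beta/(2\beta+1)},w(t)\}dt$. Explicit priors attain it with no extra logarithmic
factor, adapting either to $\beta$ or to $w$. When the memory is finite, our theorem removes the
diverging factors and several assumptions from the result of Donnet, Rivoirard and Rousseau.
\end{abstract}

\section{Introduction}
Posterior concentration rates for stationary Hawkes processes are known when the influence of an event
stops after a fixed, known delay. This paper drops that hypothesis and determines what the
$\L_1$-rate becomes without it.

\subsection{Hawkes processes}
A linear Hawkes process \cite{H} is a point process $N=(N^1,\dots,N^K)$ on $\R$ with stochastic intensities
\begin{equation}\label{int}
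\lambda^k_t(f)=\nu_k+\sum_{\ell=1}^K\int_{-\infty}^{t^-}h_{\ell,k}(t-s)\,dN^\ell_s .
\end{equation}
The parameter $f=(\nu,h)$ consists of rates $\nu_k>0$ and integrable interaction functions
$h_{\ell,k}:\R_+\to\R_+$. If the matrix $\rho=(\int h_{\ell,k})_{\ell,k}$ has spectral radius less than 1,
there is a unique stationary law $\P_f$ with finite mean intensity \cite{BM}. The memory is called finite
when all the $h_{\ell,k}$ vanish outside some interval $[0,A]$. This excludes exponential and power-law
functions, the two most common choices in applications.

Penalized least-squares estimators were studied under quadratic losses by Reynaud-Bouret and Schbath
\cite{RS} and by Hansen, Reynaud-Bouret and Rivoirard \cite{HRR}. The Bayesian theory starts with Donnet,
Rivoirard and Rousseau \cite{DRR}, whose statements we number as in the arXiv version. Suppose that the
prior satisfies the conditions of Ghosal and van der Vaart \cite{GV} at a level $\e_T$, with
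$\L_2$-neighbourhoods. They obtain the $\L_1$-rate $w_T\sqrt{\log\log T}\,\e_T$ for any $w_T\to\infty$,
provided that the prior gives exponentially little mass to matrices $\rho$ of norm close to 1.
Sulem, Rivoirard and Rousseau \cite{SRR} use renewal arguments to treat nonlinear models and to weaken the
assumptions on the prior. Rousseau, Rivoirard and Sulem \cite{RRS} let $K$ grow and allow the prior to
charge non-stationary parameters. Their $\L_1$-bound has logarithmic factors and grows exponentially
with $A$. Duverger and Rousseau \cite{DR} prove $\L_2$-rates and a Bernstein--von Mises theorem for random
series priors, under the spectral radius condition. All four Bayesian papers assume a finite memory with
known $A$.

For infinite memory, the closest work is that of Herrera-Mar\'in \cite{HM}. It gives the minimax rate for
the scalar $\rho$ when $K=1$ and $h$ is completely monotone with a power-law tail. It does not consider the
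estimation of $h$ or posterior distributions.

\subsection{Our contribution}
Theorem~\ref{t1} gives a posterior concentration rate for any subcritical true parameter, with no
condition on the support, the moments or the supremum of the interaction functions.
Theorem~\ref{t2} turns it into an $\L_1$-rate. A memory of effective length $R$ costs a factor $\sqrt R$,
and this factor cannot be improved. With finite memory the rate is a constant multiple of $\e_T$.
Theorems~\ref{t3} and~\ref{t4} identify the minimax $\L_1$-rate over H\"older classes with arbitrary
monotone tails and show that Bayesian procedures attain it. We know of no earlier nonparametric posterior
rate for stationary Hawkes processes with infinite memory, and of no earlier determination of this
minimax rate. We treat only the linear model with $K$ fixed.

The proofs in \cite{DRR,SRR} cut the trajectory into independent or nearly independent pieces, which
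relies on the finite memory. We view the distance between two intensities as a function of the Poisson
process of clusters. Adding a cluster changes this distance by an amount governed by the number of
points in the cluster, however far apart they are. This gives a concentration inequality in which the
memory does not appear. The clusters with a single point then give a lower bound for the expected
distance. Borrowed tools are credited where they are used.

\subsection{Overview of the paper}
Section~\ref{s:rates} states the general theorems, Section~\ref{s:priors} applies them to two priors, and
Section~\ref{s:lower} gives the lower bound. All proofs are in Section~\ref{s:proofs}.

\subsection{Notations and assumptions}
Fix $0<\nu_-\le\nu_+$ and a matrix $\bar\rho$ with positive entries and spectral radius less than 1. The
true parameter $f_0=(\nu^0,h^0)$ belongs to
\[
\Theta=\{f:\ \nu_-\le\nu_k\le\nu_+,\ \rho_{\ell,k}\le\bar\rho_{\ell,k}\ \text{for all }\ell,k\}.
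\]
Every subcritical parameter lies in such a set, which serves only to make constants uniform. We write
$\P_0=\P_{f_0}$, $\mu_k=\E_0[\lambda^k_t(f_0)]$ and
\[
m_k(f)=\E_0[\lambda^k_t(f)]=\nu_k+\sum_\ell\rho_{\ell,k}\mu_\ell .
\]
Let $\|f\|_1=\sum_k|\nu_k|+\sum_{\ell,k}\|h_{\ell,k}\|_1$. For a function $g$ on $\R_+$, the norm of
$\L_1+\L_2$ is $\|g\|_{1,2}=\inf\{\|g'\|_1+\|g''\|_2:\ g=g'+g''\}$. We use the two distances
\begin{align*}
d_{1,T}(f,f')&=\frac1T\sum_k\int_0^T|\lambda^k_t(f)-\lambda^k_t(f')|\,dt,\\
d_*(f,f_0)&=\sum_k|m_k(f)-\mu_k|+\sum_{\ell,k}\|h_{\ell,k}-h^0_{\ell,k}\|_{1,2}.
\end{align*}
Covering numbers are denoted by $\mathcal N$. The letters $c,C$ stand for positive constants that may
change from line to line.

\section{Main results}
\subsection{Posterior distribution}
The stationary process is observed on $[-A_T,T]$, where $0<A_T\le T$. Let $\mathcal F_T$ be the set of all
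parameters, subcritical or not, whose interaction functions vanish outside $[0,A_T]$. For
$f\in\mathcal F_T$, the conditional log-likelihood
\[
L_T(f)=\sum_k\Big[\int_0^T\log\lambda^k_t(f)\,dN^k_t-\int_0^T\lambda^k_t(f)\,dt\Big]
\]
is a function of the observations. A prior $\Pi$ on $\mathcal F_T$, which may depend on $T$, yields as in
\cite{DRR} the posterior $d\Pi(f|N)\propto e^{L_T(f)}d\Pi(f)$. We denote its mean by $\hat f$, and set
$\hat f=0$ if the mean does not exist.

We do not assume that $f_0\in\mathcal F_T$, so the true intensity may depend on the whole unobserved past.
The setting of \cite{DRR} is $A_T=A$ with $f_0\in\mathcal F_T$. For infinite memory one can take $A_T=T$
and cut the functions drawn from any prior at lag $T$.

\subsection{Posterior convergence rates for $d_*$, $d_{1,T}$ and the $\L_1$-norm}\label{s:rates}
\begin{theorem}\label{t1}
There is a constant $\kappa$, depending only on $\Theta$, with the following property. Let $f_0\in\Theta$,
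let $\e_T\to0$ satisfy $T\e_T^2\ge\log T$, and set
\[
B_T=\Big\{f\in\mathcal F_T:\ \min_k\nu_k\ge\frac{\nu_-}2,\ \max_k|m_k(f)-\mu_k|\le\e_T,\
\max_{\ell,k}\|h_{\ell,k}-h^0_{\ell,k}\|_2\le\e_T\Big\}.
\]
Suppose that, for some sets $\mathcal H_T$ and positive constants $c_1,\zeta_0,x_0$,
\begin{itemize}
\item[(i)] $\Pi(B_T)\ge e^{-c_1T\e_T^2}$,
\item[(ii)] $\Pi(h\notin\mathcal H_T)\le\Pi(B_T)\,e^{-(\kappa+2)T\e_T^2}$,
\item[(iii)] $\log\mathcal N(\zeta_0\e_T,\mathcal H_T,\|\cdot\|_1)\le x_0T\e_T^2$.
\end{itemize}
Then, for $T\ge T_0$,
\[
\E_0\big[\Pi\big(d_*(f,f_0)+d_{1,T}(f,f_0)>M\e_T\,\big|\,N\big)\big]\le\frac{C}{T\e_T^2}.
\]
The constants $M,C,T_0$ depend only on $\Theta,c_1,\zeta_0,x_0$ and the sequence $(\e_T)$.
\end{theorem}

A function spread thinly over a long interval can be small in $\L_1+\L_2$ without being small in $\L_1$.
The tails therefore enter the $\L_1$-rate.

\begin{theorem}\label{t2}
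In addition to the assumptions of Theorem~\ref{t1}, let $R_T\ge1$ and $\tau_T\ge0$ be such that
\begin{itemize}
\item[(iv)] $\sum_{\ell,k}\int_{R_T}^\infty h_{\ell,k}\le\tau_T$ for every $h\in\mathcal H_T\cup\{h^0\}$.
\end{itemize}
Set $v_T=\sqrt{R_T}\,\e_T+\tau_T$. Then, with constants of the same kind and for $T\ge T_0$,
\[
\E_0\big[\Pi\big(\|f-f_0\|_1>Mv_T\,\big|\,N\big)\big]+\P_0\big(\|\hat f-f_0\|_1>Mv_T\big)\le\frac{C}{T\e_T^2}.
\]
\end{theorem}

\begin{remark}\rm
In the setting of \cite{DRR}, (iv) holds with $R_T=A\vee1$ and $\tau_T=0$. The assumptions of their
Theorem~1 imply (i)--(iii) once $\e_T$ is multiplied by a constant: their neighbourhood of $f_0$ is then
contained in $B_T$, and the exponent in their sieve condition is of order $T\e_T^2\log\log T$. Hence those
assumptions alone give the $\L_1$-rate $M\e_T$, in place of $w_T\sqrt{\log\log T}\,\e_T$. We need neither
the condition on the prior near $\|\rho\|=1$, nor a sup-norm bound in $B_T$, nor a prior moment for $\hat f$.
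\end{remark}

Theorem~3 of \cite{DRR} starts from an arbitrary rate for $d_{1,T}$. With finite memory, such a rate
passes to the $\L_1$-norm with no further assumption and no loss, by the next statement. The idea of
looking at empty windows and isolated points comes from \cite{DRR,SRR,RRS}.

\begin{prop}\label{p1}
For fixed $A>0$ there is $c>0$ such that, with $\P_0$-probability tending to 1,
$d_{1,T}(f,f')\ge c\|f-f'\|_1$ simultaneously for all $f,f'$ whose interaction functions vanish outside $[0,A]$.
\end{prop}

\subsection{Examples of prior models}\label{s:priors}
Let $\beta,L>0$, and let $w:\R_+\to\R_+$ be non-increasing with $0<\int w<\infty$. Let $\Theta(\beta,L,w)$
be the set of $f\in\Theta$ such that, with $n=\lceil\beta\rceil-1$,
\[
h_{\ell,k}\le w,\qquad |h^{(n)}_{\ell,k}(s)-h^{(n)}_{\ell,k}(t)|\le L|s-t|^{\beta-n}
\qquad\text{for all $s,t\ge0$ and all $\ell,k$}.
\]
Put
\[
a_T=T^{-\beta/(2\beta+1)},\qquad b_T=T^{-1/(2\beta+1)},\qquad\delta_T=\int_0^\infty\min\{a_T,w(t)\}\,dt .
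\]
By dominated convergence, $\delta_T\to0$. Here are some examples.
\[
\begin{array}{c|cccc}
w(t)&\one_{[0,A]}(t)&e^{-t}&(1+t)^{-1-\gamma}&(e+t)^{-1}\log^{-2}(e+t)\\\hline
\text{order of }\delta_T&a_T&a_T\log T&a_T^{\gamma/(1+\gamma)}&1/\log T
\end{array}
\]

Take $A_T=T$ and fix an integer $r\ge1$. Our priors are lattice versions of the random walk priors of
\cite{LB}, and the discretization follows the entropy argument of \cite{KT}. Draw $J$ with
$\Pi(J=j)=2^{-j}$, $j\ge1$. Then draw independent integers $z_0,\dots,z_{J-1}$ with
$\Pi(z_i=z)\propto e^{-|z|}$. Write $\nabla n_i=n_{i+1}-n_i$, and define integers $n_i$ by backward
recursion from
\[
n_i=0\quad(i\ge J),\qquad\nabla^rn_i=z_i\quad(0\le i<J).
\]
Given $a,b>0$, let $G$ coincide on each $[ib,(i+1)b)$ with the polynomial of degree less than $r$ that takes
the value $an_{i+j}$ at $(i+j)b$, for $0\le j<r$. When $r=1$, $G$ is a random histogram. The $h_{\ell,k}$ are
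independent copies of one of the following random functions.
\begin{itemize}
\item[(a)] \emph{Unknown smoothness.} Use $\min(G_+,w)\one_{[0,T]}$ with $a=2^{-p}$ and $b=2^{-q}$, where
$p,q$ are independent copies of $J$. This prior does not involve $\beta$ or $L$.
\item[(b)] \emph{Unknown tail.} Use $G_+\one_{[0,T]}$ with $(a,b)=(a_T,b_T)$. This prior does not involve
$w$ or $L$.
\end{itemize}
In both cases $\nu$ is independent of $h$ and has a positive continuous density on $(0,\infty)^K$.

\begin{theorem}\label{t3}
Let $0<\beta\le r$. For both priors there is $M$ such that
\[
\sup_{f_0\in\Theta(\beta,L,w)}\Big\{\E_0\big[\Pi(\|f-f_0\|_1>M\delta_T\,|\,N)\big]
+\P_0\big(\|\hat f-f_0\|_1>M\delta_T\big)\Big\}\longrightarrow0 .
\]
\end{theorem}
We leave open whether a single prior adapts to $\beta$ and $w$ at the same time.

\subsection{Minimax lower bound}\label{s:lower}
\begin{theorem}\label{t4}
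For all $\beta,L,w$ as above there is $c>0$ such that, for $T$ large enough, every estimator $\tilde f$
based on the observation of $N$ on $[-T,T]$ satisfies
\[
\sup_{f\in\Theta(\beta,L,w)}\P_f\big(\|\tilde f-f\|_1\ge c\,\delta_T\big)\ge\frac18 .
\]
\end{theorem}
Thus $\delta_T$ is the minimax rate. For compactly supported $w$ this is the rate $T^{-\beta/(2\beta+1)}$
anticipated in \cite{DRR}.

\begin{remark}\rm
For $w(t)=e^{-t}$ and prior (a), the proof of Theorem~\ref{t3} verifies (i)--(iv) with
$\e_T\asymp a_T\sqrt{\log T}$, $R_T\asymp\log T$ and $\tau_T\asymp a_T$. Since $\delta_T\asymp a_T\log T$,
the factor $\sqrt{R_T}$ in Theorem~\ref{t2} cannot be replaced by $o(\sqrt{R_T})$.
\end{remark}

\section{Proofs of Theorems}\label{s:proofs}
We write $\e=\e_T$, $\lambda^0=\lambda(f_0)$ and $\Delta_t=\lambda_t(f)-\lambda^0_t\in\R^K$, and we set
\[
\bar g=\sum_{\ell,k}|h_{\ell,k}-h^0_{\ell,k}|,\qquad\bar d(f)=\E_0[d_{1,T}(f,f_0)]=\sum_k\E_0|\Delta^k_0| .
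\]
For a positive predictable process $\lambda=(\lambda^k)_k$ that is almost surely integrable on $[0,T]$, let
\[
Z(\lambda)=\exp\sum_k\Big[\int_0^T\log\frac{\lambda^k_t}{\lambda^{0,k}_t}\,dN^k_t
-\int_0^T(\lambda^k_t-\lambda^{0,k}_t)\,dt\Big].
\]
This is the terminal value of a non-negative local martingale started at 1 \cite[Chapter VI]{B}, so
\begin{equation}\label{sm}
\E_0[Z(\lambda)]\le1 .
\end{equation}
With $Z(f)=Z(\lambda(f))$ and $D_T=\int Z(f)\,d\Pi(f)$, we have $d\Pi(f|N)=Z(f)\,d\Pi(f)/D_T$.

We use the cluster representation of \cite{HO}. Ancestors of type $k$ arrive as a Poisson process of rate
$\nu^0_k$. Each point of type $\ell$ at time $s$ has children of type $k$ according to a Poisson process of
intensity $h^0_{\ell,k}(\cdot-s)$. The clusters $\xi$, each made of an ancestor and its descendants, form a
Poisson process with a $\sigma$-finite intensity measure $\Lambda$, and $N$ is their superposition. We write
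$|\xi|$ for the number of points of $\xi$ and, ignoring types,
\[
\xi(u)=\sum_{s\in\xi}u(s),\qquad(g*\xi)(t)=\sum_{s\in\xi,\,s<t}g(t-s).
\]
For a functional $F$ of the clusters, $\mathsf D_\xi F$ is its increment when the cluster $\xi$ is added.
By \eqref{int},
\begin{equation}\label{add}
\sum_k|\mathsf D_\xi\Delta^k_t|\le(\bar g*\xi)(t).
\end{equation}

\subsection{Proof of Theorem~\ref{t1}}
Let $\Omega_T$ and $C_0\ge1$ be as in Lemma~\ref{l:omega}. Put $H=4C_0^2$ and
$\mathcal F_T'=\{f\in\mathcal F_T:h\in\mathcal H_T,\ \|f\|_1\le H\}$. The rates $\nu$ occurring in
$\mathcal F'_T$ can be covered by $(C/\e)^K\le T^K\le e^{KT\e^2}$ balls of radius $\e$. By (iii),
$\mathcal F_T'$ therefore contains an $\L_1$-net $(f_i)$ of radius $2(\zeta_0+1)\e$ with at most
$e^{(x_0+K)T\e^2}$ points.

Let $y=M_0\e$ with $M_0\ge2C_0(\zeta_0+1)$. With $S$ the statistic of Lemma~\ref{l:test}, define
\[
\Omega_T'=\Omega_T\cap\bigcap_i\big\{|d_{1,T}(f_i,f_0)-\bar d(f_i)|\le y,\ S(f_i)\le Ty\big\}.
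\]
Lemmas~\ref{l:test}(a), \ref{l:omega} and \ref{l:conc} give, for $M_0$ and then $T$ large enough,
\[
1-\P_0(\Omega_T')\le C/T+3e^{(x_0+K-cM_0^2)T\e^2}\le C'/T .
\]
Let $\mathcal U_T=\{f\in\mathcal F_T':\bar d(f)\le5y\}$. Take $f\in\mathcal F'_T$ and its nearest net point
$f_i$. By Lemma~\ref{l:omega}, $|\bar d(f)-\bar d(f_i)|\le y$, and $d_{1,T}(f,f_i)\le y$ on $\Omega_T$. Hence,
on $\Omega_T'$,
\begin{equation}\label{dich}
f\in\mathcal U_T\ \Rightarrow\ d_{1,T}(f,f_0)\le8y,\qquad
f\notin\mathcal U_T\ \Rightarrow\ d_{1,T}(f_i,f_0)\ge3y .
\end{equation}

We split $\mathcal U_T^c$ into three parts. On $\{\|f\|_1>H\}$ we use Lemma~\ref{l:test}(c), noting that
$(1+x)e^{-Tx/(4C_0)}$ is decreasing in $x\ge0$ when $T\ge4C_0$. On
$\{\|f\|_1\le H,\ h\notin\mathcal H_T\}$ we use \eqref{sm}. On $\mathcal F_T'\setminus\mathcal U_T$ we use
\eqref{dich} and Lemma~\ref{l:test}(b). This gives
\begin{align*}
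\E_0\Big[\one_{\Omega_T'}\int_{\mathcal U_T^c}(1+\|f\|_1)Z(f)\,d\Pi(f)\Big]
&\le(1+H)\Big(e^{-T}+\Pi(h\notin\mathcal H_T)+e^{-M_0^2T\e^2/(4C_0H)}\Big)\\
&\le3(1+H)\,\Pi(B_T)\,e^{-(\kappa+2)T\e^2}.
\end{align*}
The last line follows from (i) and (ii) when $M_0^2\ge4C_0H(c_1+\kappa+2)$ and $T$ is large. By Markov's
inequality and Lemma~\ref{l:den}, there is an event of probability at least $1-C/(T\e^2)$, contained in
$\Omega_T'$, on which
\begin{equation}\label{key}
\int_{\mathcal U_T^c}(1+\|f\|_1)\,d\Pi(f|N)\le e^{-T\e^2}.
\end{equation}
On this event every $f\in\mathcal U_T$ satisfies $d_{1,T}(f,f_0)\le8y$ by \eqref{dich}, and
$d_*(f,f_0)\le Cy$ by Lemma~\ref{l:norm}. The theorem follows.\qed

\subsection{Construction of tests}
The following test is a signed version of the one in \cite[Lemma 1]{DRR}.
\begin{lemma}\label{l:test}
Let $f_1\in\mathcal F_T$, $0<y\le1$, $\sigma^k_t=\mathrm{sign}(\lambda^k_t(f_1)-\lambda^{0,k}_t)$ and
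$S(f_1)=\sum_k\int_0^T\sigma^k_t(dN^k_t-\lambda^{0,k}_tdt)$. Let $f\in\mathcal F_T$ and $H=4C_0^2$.
\begin{itemize}
\item[(a)] $\P_0(\Omega_T\cap\{S(f_1)>Ty\})\le e^{-Ty^2/(4C_0)}$.
\item[(b)] Suppose that $\|f\|_1\le H$ and $C_0\|f-f_1\|_1\le y$, and let
$E=\Omega_T\cap\{S(f_1)\le Ty,\ d_{1,T}(f_1,f_0)\ge3y\}$. Then $\E_0[Z(f)\one_E]\le e^{-Ty^2/(4C_0H)}$.
\item[(c)] If $\|f\|_1>H$, then $\E_0[Z(f)\one_{\Omega_T}]\le e^{-T\|f\|_1/(4C_0)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Each claim follows from \eqref{sm} for a suitable $\lambda$. We use Lemma~\ref{l:omega} and the inequality
$e^x\le1+x+x^2$ for $|x|\le1$. Let $0<\theta\le1$.

(a) On $\Omega_T$ we have $\log Z(\lambda^0e^{\theta\sigma})\ge\theta S(f_1)-\theta^2C_0T$. Take
$\theta=y/(2C_0)$.

(b) On $E$ we have $\sum_k\int_0^T\sigma^k_t\Delta^k_t\,dt\ge Td_{1,T}(f_1,f_0)-Td_{1,T}(f,f_1)\ge2Ty$. Therefore
\[
\log\frac{Z(\lambda(f)e^{-\theta\sigma})}{Z(f)}
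\ge-\theta S(f_1)+\theta\sum_k\int_0^T\sigma^k_t\Delta^k_t\,dt-\theta^2\sum_k\int_0^T\lambda^k_t(f)\,dt
\ge\theta Ty-\theta^2C_0HT .
\]
Take $\theta=y/(2C_0H)$.

(c) On $\Omega_T$,
\[
\log\frac{Z(\lambda(f)/2)}{Z(f)}=\frac12\sum_k\int_0^T\lambda^k_t(f)\,dt-\log2\sum_kN^k[0,T]
\ge\frac{T\|f\|_1}{2C_0}-C_0T\ge\frac{T\|f\|_1}{4C_0}.\qedhere
\]
\end{proof}

\subsection{Control of the denominator}
The factor $\log\log T$ of \cite{DRR} is avoided by a $\chi^2$-type bound. A bound of this type, with matched
mean intensities, is used for the expected log-likelihood ratio in \cite{HM}.
\begin{lemma}\label{l:den}
There are $\kappa$ and $C$, depending only on $\Theta$, such that for $\e\le1$,
\[
\P_0\big(D_T<\tfrac12\Pi(B_T)e^{-\kappa T\e^2}\big)\le C/(T\e^2).
\]
\end{lemma}
\begin{proof}
Fix $f\in B_T$. Then $\|\bar g\|_2\le K^2\e$. Also $\|\bar g\|_1\le C$, because
$\nu_-\sum_\ell\rho_{\ell,k}\le m_k(f)\le\mu_k+1$. Let $Q=\int_0^T|\Delta_t|^2dt$, where $|\cdot|$ is the
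Euclidean norm. Since $\E_0\Delta^k_t=m_k(f)-\mu_k$, inequality \eqref{var} gives $\E_0Q\le C_1T\e^2$.

By \eqref{add}, $|\mathsf D_\xi Q|\le2\int_0^T|\Delta_t|(\bar g*\xi)(t)\,dt+\int_0^T(\bar g*\xi)^2(t)\,dt$. We
apply the Cauchy--Schwarz inequality to the first term and $(\bar g*\xi)^2\le|\xi|\,(\bar g^2*\xi)$ to the
second. This gives
\[
(\mathsf D_\xi Q)^2\le8|\xi|\,\|\bar g\|_1\int_0^T|\Delta_t|^2(\bar g*\xi)(t)\,dt
+2|\xi|^3\|\bar g\|_2^2\int_0^T(\bar g^2*\xi)(t)\,dt .
\]
The Poincar\'e inequality \cite[Chapter 18]{LP} states that
$\var F\le\E\int(\mathsf D_\xi F)^2\Lambda(d\xi)$ for an integrable Poisson functional $F$. With
\eqref{camp}, it yields
\[
\var_0Q\le8\Gamma\|\bar g\|_1^2\,\E_0Q+2\Gamma T\|\bar g\|_2^4\le CT\e^2 .
\]
Hence $\P_0(Q>(C_1+1)T\e^2)\le C/(T\e^2)$.

Now let $\tilde\lambda^k=(\lambda^{0,k})^2/\lambda^k(f)=\lambda^{0,k}-\Delta^k+(\Delta^k)^2/\lambda^k(f)$.
Since $\lambda^k(f)\ge\nu_-/2$,
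\[
Z(f)Z(\tilde\lambda)=\exp\Big(-\sum_k\int_0^T\frac{(\Delta^k_t)^2}{\lambda^k_t(f)}\,dt\Big)\ge e^{-2Q/\nu_-}.
\]
By \eqref{sm}, $\P_0(Z(\tilde\lambda)>e^{T\e^2})\le e^{-T\e^2}$. With $\kappa=1+2(C_1+1)/\nu_-$, we get
$\P_0(Z(f)<e^{-\kappa T\e^2})\le C/(T\e^2)$ for each $f\in B_T$. By Fubini's theorem and Markov's inequality,
outside an event of probability at most $2C/(T\e^2)$, the set $\{f\in B_T:Z(f)\ge e^{-\kappa T\e^2}\}$ has
prior mass at least $\Pi(B_T)/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}
For $R\ge1$, the Cauchy--Schwarz inequality gives $\int_0^R|g|\le\sqrt R\,\|g\|_{1,2}$. For
$f\in\mathcal U_T$, condition (iv) thus implies
\[
\|\bar g\|_1\le\sqrt{R_T}\,d_*(f,f_0)+2\tau_T\le Cv_T .
\]
By the definition of $m_k$, we also have
$\sum_k|\nu_k-\nu^0_k|\le d_*(f,f_0)+\|\bar g\|_1\max_\ell\mu_\ell$. So $\|f-f_0\|_1\le Cv_T$ on
$\mathcal U_T$, and \eqref{key} gives the bound on the posterior. On the event where \eqref{key} holds, the
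posterior mean exists and
\[
\|\hat f-f_0\|_1\le\int\|f-f_0\|_1\,d\Pi(f|N)\le Cv_T+(1+\|f_0\|_1)e^{-T\e^2}.
\]
It remains to note that $e^{-T\e^2}\le1/T\le v_T$.\qed

\subsection{Proof of Proposition~\ref{p1}}
By \eqref{camp}, an interval $I$ contains no point of $N$ with probability at least $e^{-\Gamma|I|}$. Call a
point $s$ of $N$ isolated if there is no other point in $[s-A,s+A]$. Clusters with a single point occur at a
positive rate for each type, so by Mecke's formula the same is true of isolated points. The Poisson cluster
process $N$ is ergodic. Hence, for some $c>0$ and with probability tending to 1, the set of $t\in[0,T]$ such
that $[t-A,t)$ is empty has measure at least $cT$, and $[0,T-A]$ contains at least $cT$ isolated points of
each type.

Integrating over the first set gives $d_{1,T}(f,f')\ge c\sum_k|\nu_k-\nu'_k|$. If $s$ is isolated and of type
$\ell$, then $\lambda^k_t(f)=\nu_k+h_{\ell,k}(t-s)$ on $(s,s+A]$, and likewise for $f'$. These intervals are
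disjoint, so
\[
d_{1,T}(f,f')\ge c\sum_{\ell,k}\big(\|h_{\ell,k}-h'_{\ell,k}\|_1-A|\nu_k-\nu'_k|\big).
\]
The two bounds together prove the claim.\qed

\subsection{Technical lemmas}
The constants in this section depend only on $\Theta$.

\subsubsection{Moments of the clusters}
The first lemma is essentially known; see \cite[Lemma 1]{HRR}, \cite{Le} and \cite{HM}.
\begin{lemma}\label{l:cl}
There are $\theta_0,\Gamma>0$ such that, for every Borel function $u\ge0$ on $\R$,
\begin{equation}\label{camp}
\int|\xi|^3e^{\theta_0|\xi|}\,\xi(u)\,\Lambda(d\xi)\le\Gamma\|u\|_1 .
\end{equation}
In particular $\sum_k\mu_k\le\Gamma$. Moreover, for $u_1,\dots,u_K\in\L_1\cap\L_2$ and $u=\sum_\ell|u_\ell|$,
\begin{equation}\label{var}
\var_0\Big(\sum_\ell\int u_\ell\,dN^\ell\Big)\le\int\xi(u)^2\Lambda(d\xi)\le\Gamma\|u\|_2^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $W_\ell$ be the size of a cluster with an ancestor of type $\ell$, and let $W_{\ell,n}$ count its
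generations $0,\dots,n$. The vectors $x_n=(\log\E e^{\theta W_{\ell,n}})_\ell$ satisfy $x_0=\theta\one$ and
$x_{n+1}=\theta\one+\rho^0(e^{x_n}-\one)$, with the exponential taken coordinatewise. Let
$v=(I-\bar\rho)^{-1}\one\ge\one$. Since $\bar\rho v=v-\one$, we have $\bar\rho(e^{sv}-\one)\le sv-(s/2)\one$
for some small $s>0$. For $\theta=s/2$, induction gives $x_n\le sv$, so $\E e^{sW_\ell/2}\le e^{sv_\ell}$.

Take $\theta_0=s/4$. Integrating over the position of the ancestor shows that the left side of \eqref{camp}
equals $\|u\|_1\sum_\ell\nu^0_\ell\,\E[W_\ell^4e^{\theta_0W_\ell}]$, which proves \eqref{camp}. Then
\eqref{var} follows from the variance formula for Poisson integrals and from
$\xi(u)^2\le|\xi|\,\xi(u^2)$.
\end{proof}

\subsubsection{Control of the number of points}
\begin{lemma}\label{l:omega}
There are $C_0\ge1$ and events $\Omega_T$ with $\P_0(\Omega_T^c)\le C/T$ on which, for all
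$f,f'\in\mathcal F_T$,
\begin{gather*}
\sum_kN^k[0,T]\le C_0T,\qquad\sum_k\int_0^T\lambda^{0,k}_t\,dt\le C_0T,\qquad
d_{1,T}(f,f')\le C_0\|f-f'\|_1,\\
\frac{\|f\|_1}{C_0}\le\frac1T\sum_k\int_0^T\lambda^k_t(f)\,dt\le C_0\|f\|_1 .
\end{gather*}
Moreover $\E_0[d_{1,T}(f,f')]\le C_0\|f-f'\|_1$.
\end{lemma}
\begin{proof}
Let $\Omega_T$ be the event on which $\sum_k\int_0^T\lambda^{0,k}_tdt\le2\Gamma T$ and, for each $\ell$,
\[
N^\ell[-T,T]\le3\mu_\ell T,\qquad\min\{N^\ell[-T/2,0],\,N^\ell[0,T/2]\}\ge\mu_\ell T/3 .
\]
Up to an additive constant, each variable involved has the form in \eqref{var} with $\|u\|_\infty\le C$ and
$\|u\|_1\le CT$. Its variance is thus at most $CT$, and Chebyshev's inequality bounds $\P_0(\Omega_T^c)$.
For $g\ge0$ supported in $[0,T]$,
\[
\int_0^T(g*N^\ell)(t)\,dt=\int_0^Tg(s)\,N^\ell[-s,T-s]\,ds .
\]
Each interval $[-s,T-s]$ lies in $[-T,T]$ and contains $[-T/2,0]$ or $[0,T/2]$. All the claims follow with
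$C_0=\max(1,3\Gamma,3/\nu_-)$.
\end{proof}

\subsubsection{Expectation of $d_{1,T}$}
The space $\L_1+\L_2$ appears classically in first moments of independent sums and of Poisson integrals
\cite{JS,MR}. We reduce the Hawkes case to the Poisson case and include a proof of the latter.
\begin{lemma}\label{l:norm}
For every parameter $f$, we have $c\,d_*(f,f_0)\le\bar d(f)\le C\,d_*(f,f_0)$.
\end{lemma}
\begin{proof}
With $g_{\ell,k}=h_{\ell,k}-h^0_{\ell,k}$,
\[
\Delta^k_0=m_k(f)-\mu_k+\sum_\ell\int_{-\infty}^{0^-}g_{\ell,k}(-s)\,(dN^\ell_s-\mu_\ell\,ds).
\]
If $g_{\ell,k}=g'+g''$, the corresponding integral has first absolute moment at most
$2\mu_\ell\|g'\|_1+\sqrt\Gamma\|g''\|_2$. This gives the upper bound.

For the lower bound, $\E_0|\Delta^k_0|\ge|m_k(f)-\mu_k|$ by Jensen's inequality. It remains to prove that
$\E_0|\Delta^k_0|\ge c\|g\|_{1,2}$ for $g=g_{\ell,k}$. The clusters reduced to one point of type $\ell$ form a
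Poisson process that is independent of the other clusters. Its rate, which we write $\omega/2$, equals
$\nu^0_\ell\exp(-\sum_j\rho^0_{\ell,j})$ and is bounded above and below on $\Theta$. Write $\Delta^k_0=X+Y$,
where $X$ is the contribution of these clusters, and let $X'$ be a copy of $X$ independent of $(X,Y)$. Then
\[
\E|X-X'|\le\E|X+Y|+\E|X'+Y|=2\E_0|\Delta^k_0| .
\]
The variable $X-X'$ has the law of $\sum_i\pm g(t_i)$, where the signs are independent and fair and $(t_i)$ is
a Poisson process of rate $\omega$ on $\R_+$. By Khintchine's inequality, $\E|X-X'|\ge c\,\E\sqrt V$ with
$V=\sum_ig(t_i)^2$.

Choose a set $I$ of measure 1 such that $\inf_I|g|\ge\sup_{I^c}|g|$. Put $p=\int_I|g|$ and
$q=\|g\one_{I^c}\|_2$. Then $\|g\|_{1,2}\le p+q$, and $|g|\le p$ on $I^c$. Restricting to the event that $I$
contains exactly one $t_i$ gives $\E\sqrt V\ge\omega e^{-\omega}p$, which suffices if $q\le p$. If $q>p$, let
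$V'=\sum_{t_i\notin I}g(t_i)^2$. Then $\E V'=\omega q^2$ and
$\E V'^2\le\omega^2q^4+\omega p^2q^2\le(\omega^2+\omega)q^4$. By H\"older's inequality,
\[
\E\sqrt V\ge\E\sqrt{V'}\ge\frac{(\E V')^{3/2}}{(\E V'^2)^{1/2}}\ge\frac{\omega q}{\sqrt{1+\omega}} .\qedhere
\]
\end{proof}

\subsubsection{Concentration of $d_{1,T}$}
We use a known inequality \cite{Wu,HP}; a bound of the same kind is applied to Hawkes networks in \cite{Li}.
If $F$ is an integrable Poisson functional and $|\mathsf D_\xi F|\le U(\xi)$ for a deterministic
$U\in\L_2(\Lambda)$, then
\begin{equation}\label{wu}
\log\E e^{\theta(F-\E F)}\le\int(e^{\theta U}-1-\theta U)\,d\Lambda,\qquad\theta>0 .
\end{equation}
To obtain exactly this form, take $F$ bounded and note that
$|\mathsf D_\xi e^{\theta F}|\le e^{\theta F}(e^{\theta U(\xi)}-1)$. The covariance identity of
\cite[Chapter 20]{LP} then gives
$\mathrm{Cov}(e^{\theta F},F)\le\E[e^{\theta F}]\int U(e^{\theta U}-1)\,d\Lambda$. Divide by
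$\E[e^{\theta F}]$ and integrate in $\theta$. The general case follows by truncating $F$ and using Fatou's lemma.

\begin{lemma}\label{l:conc}
There is $c>0$ such that, for every $f$ with $\|f\|_1\le H$ and every $0<y\le c$,
\[
\P_0\big(|d_{1,T}(f,f_0)-\bar d(f)|>y\big)\le2e^{-cTy^2}.
\]
\end{lemma}
\begin{proof}
We have $\|\bar g\|_1\le H':=H+\sum_{\ell,k}\bar\rho_{\ell,k}$. Let $F=Td_{1,T}(f,f_0)$ and
$u(s)=\int_0^T\bar g(t-s)\one_{t>s}\,dt$, so that $u\le H'$ and $\|u\|_1\le TH'$. By \eqref{add},
$|\mathsf D_\xi F|\le\xi(u)\le H'|\xi|$. For $0<\theta\le\theta_0/H'$, \eqref{wu} and \eqref{camp} give
\[
\log\E_0e^{\pm\theta(F-\E_0F)}\le\frac{\theta^2}2\int H'|\xi|\,e^{\theta_0|\xi|}\,\xi(u)\,\Lambda(d\xi)
\le\frac{\theta^2\Gamma TH'^2}2 .
\]
For $y\le\theta_0\Gamma H'$, apply Markov's inequality with $\theta=y/(\Gamma H'^2)$.
\end{proof}

\subsection{Proofs of the results of Sections~\ref{s:priors} and~\ref{s:lower}}
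Constants may now also depend on $\beta,L,w,r$ and the prior density of $\nu$, but not on $f_0$. Throughout,
$T$ is large. Note that $a_T=b_T^\beta$ and $Ta_T^2b_T=1$.

\subsubsection{Proof of Theorem~\ref{t3}}
Set $R=\delta_T/a_T$ and $J_T=R/b_T=Ta_T\delta_T$. Since $w$ is positive near 0 and integrable,
$c\le R\le C/a_T=o(T)$. In particular $J_T/\log T\to\infty$. If $w(t)>a_T$, then $\delta_T\ge a_Tt$. Hence
\begin{equation}\label{tail}
w\le a_T\ \text{ on }(R,\infty),\qquad\int_R^\infty w\le\delta_T,\qquad\int_R^\infty w^2\le a_T\delta_T .
\end{equation}
We check (i)--(iv) with $\e_T=C_2\sqrt{a_T\delta_T}$ for a large constant $C_2$, so that $T\e_T^2=C_2^2J_T$.

\emph{Prior mass.} Both priors give probability at least $T^{-C}$ to some pair $(a,b)$ with
$a\in[a_T,2a_T]$ and $b\in[b_T/2,b_T]$. Fix such a pair and let $J=\lfloor R/b\rfloor+1$, so that
$R<Jb\le R+b\le T$. Let $g=h^0_{\ell,k}$. Take $n_i=\lfloor g(ib)/a\rfloor$ for $i<J$ and $n_i=0$ for
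$i\ge J$. By \eqref{tail}, $|an_i-g(ib)|\le a$ for every $i\ge0$.

On $[ib,(i+r)b]$, the function $g$ is within $L(rb)^\beta\le Ca$ of its Taylor polynomial $P$ at $ib$, which
has degree less than $r$. Thus $|an_{i+j}-P((i+j)b)|\le Ca$ for $0\le j\le r$. Differences of order $r$
annihilate $P$, so $z_i=\nabla^rn_i$ satisfies $|z_i|\le C$. Lagrange interpolation reproduces $P$, so
$|G-g|\le Ca$ on $[0,Jb)$. Beyond $Jb$ we have $G=0$. Since $0\le g\le w$, replacing $G$ by $G_+$ or by
$\min(G_+,w)$ does not increase the error. By \eqref{tail}, the resulting function $h_{\ell,k}$ satisfies
\[
\|h_{\ell,k}-g\|_2^2\le Ca_T^2R+a_T\delta_T\le\e_T^2,\qquad\|h_{\ell,k}-g\|_1\le C\delta_T .
\]
The prior gives mass at least $e^{-CJ_T}$ to the collection $h$ built in this way. Given this $h$, the
condition $\max_k|m_k(f)-\mu_k|\le\e_T$ places $\nu$ in a cube of side $2\e_T$ centred at
$\nu^0+O(\delta_T)$. This cube lies in $[\nu_-/2,2\nu_+]^K$ and has prior mass at least
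$c\e_T^K\ge e^{-J_T}$. This proves (i).

\emph{Sieve and entropy.} Define the complexity of a draw as $\sum_{i<J}(1+|z_i|)$, increased by $p+q$ for
prior (a). It has a finite exponential moment, because $J,p,q$ are geometric and
$\E e^{\theta(1+|z_0|)}<2$ for small $\theta>0$. Let $\mathcal H_T$ be the set of $h$ whose $K^2$ components
come from draws of complexity at most $sJ_T$. Then $\Pi(h\notin\mathcal H_T)\le Ce^{-csJ_T}$, which gives
(ii) for a large constant $s$. Counting compositions and signs, at most $4^n$ sequences $z$ satisfy
$\sum_i(1+|z_i|)=n$. So $\mathcal H_T$ has at most $e^{CsJ_T}$ elements, which gives (iii).

\emph{Tails.} For prior (a), all the functions in (iv) lie below $w$, and we take $R_T=R\vee1$. For prior
(b), the functions in $\mathcal H_T$ vanish beyond $sJ_Tb_T=sR$, and we take $R_T=(sR)\vee R\vee1$. In both
cases (iv) holds with $\tau_T=K^2\int_R^\infty w\le K^2\delta_T$.

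Since $\sqrt R\,\sqrt{a_T\delta_T}=\delta_T$, we have $v_T\le C\delta_T$, and Theorem~\ref{t2} applies
uniformly in $f_0$.\qed

\subsubsection{Proof of Theorem~\ref{t4}}
We use Assouad's method, and must account for the unobserved past. In \cite{HM} this is done with an
alternative that forgets its past exponentially fast. We use monotonicity and convexity, which need no rate
of forgetting.

\begin{lemma}\label{l:kl}
Let $K=1$ and $\nu=\nu_-$. Let $0\le h\le h'$ be bounded and compactly supported, with $\|h'\|_1\le1/2$, and
put $g=h'-h$. Let $P,P'$ be the laws of the two stationary processes on an interval of length $S$. Then, with
$C$ depending only on $\nu$,
\[
KL(P,P')\le C\Big(S\|g\|_1^2+S\|g\|_2^2+\int_0^\infty t\,h'(t)^2dt\Big).
\]
\end{lemma}
\begin{proof}
Take the interval to be $(0,S]$. Build the process $N'$ with function $h'$ from its clusters. Delete each
child born at lag $u$ from its parent with probability $1-h(u)/h'(u)$, together with its descendants. What
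remains is a stationary Hawkes process $N$ with function $h$. The difference $N'-N$ has mean intensity
\[
\frac\nu{1-\|h'\|_1}-\frac\nu{1-\|h\|_1}\le4\nu\|g\|_1 .
\]
It is a Poisson cluster process whose clusters are subsets of those of $N'$, so it also satisfies \eqref{var}.

Let $X,X'$ be the restrictions of $N,N'$ to $(-\infty,0]$. Let $P_X$ be the law of $N$ on $(0,S]$ given $X$,
and define $P'_{X'}$ in the same way. Then $P=\E[P_X]$ and $P'=\E[P'_{X'}]$. By joint convexity,
$KL(P,P')\le\E[KL(P_X,P'_{X'})]$.

Given $(X,X')$, draw $Y$ from $P_X$. Along $Y$, the two conditional laws have intensities
$\lambda=\nu+h*(X+Y)$ and $\lambda'=\nu+h'*(X'+Y)$. The likelihood formula \cite{J} and the inequality
$\log x\le x-1$ give
\[
\E[KL(P_X,P'_{X'})]=\E\int_0^S\Big(\lambda_t\log\frac{\lambda_t}{\lambda'_t}-\lambda_t+\lambda'_t\Big)dt
\le\frac1\nu\int_0^S\E(\lambda'_t-\lambda_t)^2\,dt .
\]
Now $\lambda'-\lambda=g*(X+Y)+h'*(X'-X)$. Up to time $S$, the process $X+Y$ has the law of $N$, so by
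\eqref{var} the first term has second moment at most $C(\|g\|_1^2+\|g\|_2^2)$. At time $t$, the second term has
mean at most $2\nu\|g\|_1$ and variance at most $C\int_t^\infty h'(u)^2du$. Integrating over $t$ proves the
lemma.
\end{proof}

Let $v=\min(a_T,w)$ and $b=b_T$. Fix a smooth function $\psi\not\equiv0$ with $0\le\psi\le1$ and compact
support in $(0,1)$. For a small constant $\alpha\in(0,1)$ and $\sigma\in\{0,1\}^J$, put
\[
g_j(t)=\alpha\,v(jb)\,\psi(t/b-j+1),\qquad h_\sigma=\sum_{j=1}^J\sigma_jg_j .
\]
The $g_j$ have disjoint supports. Since $\sum_{j\ge1}b\,v(jb)\ge\delta_T-a_Tb$ and $\delta_T\ge ca_T$, we can
choose a finite $J$ such that
\[
D:=\sum_{j=1}^J\|g_j\|_1\ge\alpha\|\psi\|_1\delta_T/2 .
\]
Let $f_\sigma$ have all its rates equal to $\nu_-$, $h_{1,1}=h_\sigma$, and no other interaction. We have
$h_\sigma\le\alpha v\le w$ and $\|h_\sigma\|_1\le\delta_T\to0$. The bumps have width $b$ and height at most
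$\alpha b^\beta$, so the H\"older constant of $h_\sigma$ is at most $C\alpha$. Thus
$f_\sigma\in\Theta(\beta,L,w)$ for small $\alpha$. The components $N^2,\dots,N^K$ are independent of $N^1$ and
their law does not depend on $\sigma$.

We have $T\|g_j\|_1^2\le T\|g_j\|_2^2\le\alpha^2Ta_T^2b=\alpha^2$. As $v$ is non-increasing,
$tv(t)\le\delta_T$, so $\int th_\sigma^2\le\alpha^2\delta_T^2$. By Lemma~\ref{l:kl}, if $\sigma\le\sigma'$
differ in one coordinate, the divergence between the two laws on $[-T,T]$ is at most $C\alpha^2$. For small
$\alpha$, Pinsker's inequality bounds their total variation distance by $1/2$.

Given an estimator $\tilde f$, let $\hat\sigma$ minimize $\|\tilde f-f_{\hat\sigma}\|_1$. Draw $\sigma$
uniformly. Each event $\{\hat\sigma_j\ne\sigma_j\}$ has probability at least $1/4$, so
$\E\|f_{\hat\sigma}-f_\sigma\|_1\ge D/4$. This loss is at most $D$, so it is at least $D/8$ with probability
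at least $1/8$. On that event $\|\tilde f-f_\sigma\|_1\ge D/16\ge c\delta_T$.\qed

\end{document}
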